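\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=80pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\hs}{{\fh^\fs}}
\newcommand{\bs}{{\fb^\fs}}
\newcommand{\ns}{{\mathfrak{n}^\fs}}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\la}{\lambda}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Hom}{Hom}
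\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Blocks via singular vectors]{Blocks for the semisimple extension of the Takiff superalgebra via singular vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Cheng and Coulembier, of the blocks in the finite-dimensional and BGG module categories of the semisimple extension of a Takiff superalgebra. In rank at least two, one chain of singular vectors settles both categories at once. We also shorten the main steps towards the Koszulity of the non-principal blocks and the classification of Borel subalgebras.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\fs$ be a finite-dimensional simple complex Lie algebra and $\wedge(\xi)$ the Grassmann algebra on one generator. Adjoining the derivations of $\wedge(\xi)$ to the Takiff superalgebra $\fs\otimes\wedge(\xi)$ produces a semisimple Lie superalgebra $\fg$. Cheng and Coulembier \cite{CC} determined the blocks in its category $\cF$ of finite-dimensional integral modules and in its integral BGG category $\cO$. If $\rank\fs\ge2$, the blocks of either category are indexed by the weight lattice of $\fs$ modulo the root lattice. If $\fs=\mathfrak{sl}(2)$, there are three. The purpose of this paper is a simpler proof of this classification, which is Theorem~\ref{ThmBlocks} below.

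The proof in \cite[\S3.2--3.3]{CC} starts from the simple characters and the composition multiplicities of standard modules. Weights are moved far into the dominant chamber, where Weyl's character formula decomposes tensor products with the adjoint module, and an induction then links every dominant weight to a minuscule one. A further argument deals with $\cO$, and rank one is treated with BGG reciprocity. We know of no other proof for general $\fs$. For $\fs=\mathfrak{sl}(2)$ we have $\fg\cong\mathfrak{pe}(2)$, and blocks for periplectic superalgebras are studied in \cite{Ch,B+9,ChC}.

We argue as follows. Apply the odd elements $X_\beta\otimes\xi$, for $\beta$ a positive root, to a highest weight vector in order of decreasing height. Every vector obtained along the way is again singular. This yields translations which preserve blocks \emph{at every weight}, including those on the walls, and in rank at least two these translations generate the root lattice of $\fg$. That is the whole proof in this case. It is the same for $\cF$ and $\cO$, and it needs no characters, no projective modules and no description of the simple modules. Rank one takes two more short lemmas.

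The vectors in question have well-known relatives. It goes back to Kostant \cite{Ko}, see also \cite{Ha}, that the top exterior power of an ideal of a Borel subalgebra is a highest weight line in $\wedge\fs$. Applying odd root vectors one at a time is the mechanism behind odd reflections \cite{PS}, which are used for $\mathfrak{pe}(n)$ in \cite{Ch}. The last of our translations occurs already in \cite[Lemma~3.3.2]{CC}, where it is found by counting multiplicities. The simplification comes from using all the intermediate ones.

The paper is arranged as follows. Section~\ref{SecPrel} fixes notation, and Section~\ref{SecBlocks} contains the complete proof of the block decomposition. The other two sections are complements, on which that proof does not depend. In Section~\ref{SecExt} we recover the extension groups and Koszulity results of \cite{CC}. There we keep their homological reduction, but replace the inductive analysis of the resulting maps by a direct argument. In Section~\ref{SecBorel} we classify the Borel subalgebras, with an elementary proof of the theorem of Shi \cite{Sh} on which \cite{CC} relies. For their number we quote \cite{CP}, as \cite{CC} does. No result of \cite{CC} is assumed.

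\section{Preliminaries}\label{SecPrel}

The ground field is $\mC$, and $\mN=\{0,1,2,\ldots\}$.

\subsection{The Lie superalgebra}
Write $\partial$ for the odd derivation of $\wedge(\xi)$ with $\partial(\xi)=1$, and $X\xi$ for $X\otimes\xi$. Then $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, where
$$\fg_{-1}=\fs\xi,\qquad \fg_0=\fg_\oa=\fs\oplus\mC\xi\partial,\qquad\fg_1=\mC\partial$$
are the eigenspaces of $-\xi\partial$. For $X,Y\in\fs$ we have
$$[X,Y\xi]=[X,Y]\xi,\qquad[\partial,X\xi]=X,\qquad [X\xi,Y\xi]=[\partial,X]=[\partial,\partial]=0.$$
Fix a Borel subalgebra $\bs=\hs\oplus\ns$ of $\fs$, with roots $\Phi(\fs)$ and positive roots $\Phi^+(\fs)$. Put $\fh=\hs\oplus\mC\xi\partial$, and let $\delta\in\fh^\ast$ be the weight of $\partial$. The roots $\Phi$ of $\fg$ are $\alpha$, $\alpha-\delta$ and $\pm\delta$, for $\alpha\in\Phi(\fs)$. Thus $\mZ\Phi=\mZ\Phi(\fs)\oplus\mZ\delta$.

Let $\Lambda$ be the group of weights $\la+a\delta$ with $\la$ an integral $\fs$-weight and $a\in\mZ$. Those with $\la$ dominant form the subset $\Lambda^+$. A vector of weight $\la+a\delta$ is said to have \emph{degree} $a$.

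\subsection{The module categories}

\subsubsection{}
Our conventions are those of \cite[\S3.1]{CC}. The objects of $\cO$ are the finitely generated, locally $\ns$-finite weight modules with weights in $\Lambda$, in which the parity of a vector is its degree modulo $2$. They have finite length, already over $\fg_0$. The finite-dimensional ones form $\cF$.

A weight vector is \emph{singular} if it is non-zero and killed by $\ns$ and $\partial$. For $\kappa\in\Lambda$, let $L^0(\kappa)$ be the simple $\fg_0$-module of highest weight $\kappa$. Let $\partial$ act on it by zero and set
$$\Delta(\kappa):=U(\fg)\otimes_{U(\fg_0\oplus\fg_1)}L^0(\kappa)\;\cong\;\wedge(\fs\xi)\otimes L^0(\kappa),$$
where the isomorphism comes from the PBW theorem. This module is generated by a singular vector $v_\kappa$ of weight $\kappa$, so it has a simple top $L(\kappa)$. By standard highest weight theory, see \cite[Chapter~8]{Mu}, the $L(\kappa)$ are the simple objects of $\cO$ and their characters are linearly independent. Both $\Delta(\kappa)$ and $L(\kappa)$ lie in $\cF$ precisely when $\kappa\in\Lambda^+$.

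\subsubsection{}\label{Link}
Throughout, $\cC$ is either $\cF$ or $\cO$, and $\Lambda_\cC$ is $\Lambda^+$ or $\Lambda$ accordingly. \emph{Linkage} is the equivalence relation $\sim$ on $\Lambda_\cC$ generated by the pairs with $\Ext^1_\cC(L(\kappa),L(\kappa'))\ne0$. Its classes label the blocks of $\cC$, and the composition factors of an indecomposable module are all linked. We use two immediate consequences.
\begin{enumerate}[label=(\alph*)]
\item If $\kappa\in\Lambda_\cC$ and $\Delta(\kappa)$ has a singular vector of weight $\kappa'$, then $\kappa'\in\Lambda_\cC$ and $\kappa\sim\kappa'$. Indeed, $L(\kappa')$ is a quotient of the submodule generated by that vector.
\item If $\kappa\sim\kappa'$, then $\kappa-\kappa'\in\mZ\Phi$. Indeed, every module is the direct sum of submodules whose weights lie in a single coset of $\mZ\Phi$.
\end{enumerate}

\subsection{Simple modules}
This subsection is not needed for the blocks when $\rank\fs\ge2$. For a $\fg_0$-module $V$, let $\xi V$ be a copy of $V$ with degrees lowered by one. Then $V[\xi]:=V\oplus\xi V$ is a $\fg$-module via
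$$(X\xi)(u+\xi v)=\xi Xu,\qquad \partial(u+\xi v)=v.$$
The following is \cite[Lemma~3.2.1]{CC}, where it is stated for dominant weights.

\begin{lemma}\label{LemSimp}
Let $\kappa=\la+a\delta\in\Lambda$. If $\la=0$, then $L(\kappa)=L^0(\kappa)$ is one-dimensional. If $\la\neq0$, then $L(\kappa)\cong L^0(\kappa)[\xi]$.
\end{lemma}
\begin{proof}
For $\la=0$ we can let $\fg_{\pm1}$ act on $L^0(\kappa)$ by zero. Let $\la\ne0$ and $V=L^0(\kappa)$. Since $\partial^2=0$, a non-zero submodule of $V[\xi]$ meets $\ker\partial=V$. So it contains $V$, and then also $\xi(\fs V)=\xi V$.
\end{proof}

\section{Block decomposition}\label{SecBlocks}

\subsection{The main theorem}
For $\fs=\mathfrak{sl}(2)$ we denote the fundamental weight by $\omega$.

\begin{theorem}\label{ThmBlocks}
Let $\cC$ be $\cF$ or $\cO$.
\begin{enumerate}[label=(\roman*)]
\item If $\rank\fs\ge2$, then $\kappa,\kappa'\in\Lambda_\cC$ are linked if and only if $\kappa-\kappa'\in\mZ\Phi$.
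\item If $\fs=\mathfrak{sl}(2)$, there are three linkage classes. They consist of the $n\omega+a\delta\in\Lambda_\cC$ with, respectively,
$$n\text{ even},\qquad n+2a\equiv1\pmod4,\qquad n+2a\equiv3\pmod 4.$$
\end{enumerate}
\end{theorem}

This comprises Theorem~3.3.5, Corollary~3.3.6 and Proposition~3.3.7 of \cite{CC}, where the classes in (i) are labelled by minuscule weights, zero included. To translate, recall that each coset of $\mZ\Phi(\fs)$ in the weight lattice contains a unique minuscule weight $\nu$, and that its dominant weights lie in $\nu+\mN\Phi^+(\fs)$; see \cite[VIII, \S7.3]{Bo}. So the classes in (i) are $\nu+\mZ\Phi$ for $\cO$, and $\Lambda^+\cap(\nu+\mN\Phi^+(\fs)+\mZ\delta)$ for $\cF$. Their number is the determinant of the Cartan matrix.

\subsection{A chain of singular vectors}
Call $\sigma\in\Lambda$ a \emph{shift} if $\kappa+\sigma\in\Lambda_\cC$ and $\kappa\sim\kappa+\sigma$ for every $\kappa\in\Lambda_\cC$. Let $\Gamma$ be the group generated by the shifts.

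\begin{lemma}\label{LemShift}
If $\kappa,\kappa'\in\Lambda_\cC$ and $\kappa-\kappa'\in\Gamma$, then $\kappa\sim\kappa'$.
\end{lemma}
\begin{proof}
Sums of shifts are shifts, so $\kappa-\kappa'=\sigma'-\sigma$ for two shifts $\sigma,\sigma'$. Hence $\kappa\sim\kappa+\sigma=\kappa'+\sigma'\sim\kappa'$.
\end{proof}

\begin{lemma}\label{LemChain}
We have $\beta-\delta\in\Gamma$ for every $\beta\in\Phi^+(\fs)$.
\end{lemma}
\begin{proof}
List the positive roots $\beta_1,\ldots,\beta_\ell$ in order of non-increasing height, and choose root vectors $X_1,\ldots,X_\ell$. Then $[\ns,X_k]$ lies in the span of $X_1,\ldots,X_{k-1}$. For $\kappa\in\Lambda_\cC$, define vectors in $\Delta(\kappa)$ by
$$v_0:=v_\kappa,\qquad v_k:=(X_k\xi)v_{k-1}.$$
They are non-zero by the PBW theorem. Since the $X_j\xi$ anticommute and square to zero, $(X_j\xi)v_{k-1}=0$ for $j<k$. If $v_{k-1}$ is singular, then for $Y\in\ns$ we therefore get
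$$Yv_k=([Y,X_k]\xi)v_{k-1}=0,\qquad \partial v_k=X_kv_{k-1}=0.$$
So every $v_k$ is singular. By \ref{Link}(a), $\sigma_k:=\sum_{j\le k}(\beta_j-\delta)$ is a shift, and $\beta_k-\delta=\sigma_k-\sigma_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmBlocks}(i)]
As $\fs$ is simple of rank at least two, there are positive roots $\alpha,\beta$ whose sum is a root. By Lemma~\ref{LemChain}, $\Gamma$ contains
$$\delta=(\alpha+\beta-\delta)-(\alpha-\delta)-(\beta-\delta),$$
and hence all of $\mZ\Phi$. Now apply Lemma~\ref{LemShift}. The converse is \ref{Link}(b).
\end{proof}

\begin{remark}
All we used about $\cC$ is that it is closed under subquotients and contains $\Delta(\kappa)$ whenever it contains $L(\kappa)$. So the same proof gives (i) for every parabolic category $\cO$, and also for non-integral weights once a parity convention is fixed.
\end{remark}

\subsection{Rank one}
Let $\fs=\mathfrak{sl}(2)$, with standard basis $E,H,F$ and positive root $\alpha=2\omega$. Set
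$$\Gamma_1:=\mZ(\alpha-\delta)+2\mZ\delta=\{n\omega+a\delta\mid n+2a\equiv0\bmod 4\}.$$

\begin{lemma}\label{LemRk1}
We have $\Gamma_1\subseteq\Gamma$, and $a\delta\sim(a-1)\delta$ for all $a\in\mZ$.
\end{lemma}
\begin{proof}
The two-dimensional module $L^0(a\delta)[\xi]$ is indecomposable, since $\partial$ acts non-trivially. This gives $a\delta\sim(a-1)\delta$, and so $a\delta\sim(a-2)\delta$.

Now take $\kappa=n\omega+a\delta\in\Lambda_\cC$ with $n\ne0$. The non-zero vector $w=(E\xi)(H\xi)(F\xi)v_\kappa$ is killed by $\fs\xi$, and also by $E$ because $\wedge^3\fs$ is trivial. Hence $\partial w$ is killed by $E$ and $\partial$. It is non-zero, since $(H\xi)\partial w=Hw=nw$. So it is singular, of weight $\kappa-2\delta$. Thus $-2\delta$ is a shift, while $\alpha-\delta\in\Gamma$ by Lemma~\ref{LemChain}.
\end{proof}

The next proof uses that $\ker\partial$ is exact on modules with odd $\fs$-weights, a fact which is also exploited in \cite[\S3]{Ki}.

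\begin{lemma}\label{LemSep}
Let $\kappa=n\omega+a\delta$ with $n$ odd. If $\kappa'\notin\kappa+\Gamma_1$, then every exact sequence $0\to L(\kappa')\to M\to L(\kappa)\to0$ in $\cO$ splits.
\end{lemma}
\begin{proof}
By \ref{Link}(b) we may assume $\kappa'\in\kappa+\mZ\Phi$. Any weight in this coset is of the form $\eta=m\omega+b\delta$ with $m$ odd, so its dot reflection $\bar\eta:=(-m-2)\omega+b\delta$ lies in $\eta+\Gamma_1$.

We first show that $L(\kappa')$ does not occur in $\Delta(\kappa)$. Put $q=(1+e^{-\delta})/(1-e^{-\alpha})$. By Lemma~\ref{LemSimp}, $\ch L(\eta)$ is $q(e^\eta-e^{\bar\eta})$ for $m>0$ and $qe^\eta$ for $m<0$. In both cases $q^{-1}\ch L(\eta)$ is supported on $\eta+\Gamma_1$. Moreover,
$$q^{-1}\ch\Delta(\kappa)=(1+e^{\alpha-\delta})(1+e^{-\alpha-\delta})\,q^{-1}\ch L(\kappa)$$
is supported on $\kappa+\Gamma_1$. As simple characters are linearly independent, $[\Delta(\kappa):L(\kappa')]=0$.

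On each $L(\eta)$, both the kernel and the image of $\partial$ equal $L^0(\eta)$. So the kernel of $\partial$ on $M$ is an extension of $L^0(\kappa)$ by $L^0(\kappa')$. Since $\kappa'\notin\{\kappa,\bar\kappa\}$, either $\xi\partial$ or the Casimir element of $\fs$ separates these two modules, and this extension splits. We obtain a morphism $\Delta(\kappa)\to M$ whose image maps onto $L(\kappa)$. The image cannot contain $L(\kappa')$, so it is a complement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmBlocks}(ii)]
By Lemmas~\ref{LemShift} and~\ref{LemRk1}, weights with the same value of $n+2a$ modulo $4$ are linked, and $0\sim\delta$ joins the two even values. By \ref{Link}(b) and Lemma~\ref{LemSep}, there are no further links in $\cO$, hence none in $\cF$.
\end{proof}

\section{Higher extensions and Koszulity}\label{SecExt}

\subsection{Extensions}
Write $L^0_\la$ for the simple $\fs$-module of dominant highest weight $\la$. Consider the $\fs$-module morphisms
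$$D^i_\la:S^i\fs\otimes L^0_\la\to S^{i-1}\fs\otimes L^0_\la,\qquad X_1\cdots X_i\otimes v\mapsto\sum_jX_1\cdots\widehat{X_j}\cdots X_i\otimes X_jv,$$
with $D^0_\la=0$. The next result is \cite[Theorem~4.1.1]{CC}. We include the proof, which is theirs in substance, to keep the paper self-contained.

\begin{theorem}\label{ThmExt}
For dominant $\la,\mu\ne0$, $a,b\in\mZ$ and $i\in\mN$, we have
\begin{align*}
\dim\Ext^i_\cF(L(\la+a\delta),L(\mu+b\delta))&=\delta_{a-b,i}[\ker D^i_\la:L^0_\mu]+\delta_{a-b,i+1}[\coker D^{i+1}_\la:L^0_\mu],\\
\dim\Ext^i_\cF(L(\la+a\delta),L(b\delta))&=\delta_{a-b,i+1}[S^i\fs:L^0_\la],\\
\dim\Ext^i_\cF(L(a\delta),L(\mu+b\delta))&=\delta_{a-b,i}[S^i\fs:L^0_\mu],\\
\dim\Ext^i_\cF(L(a\delta),L(b\delta))&=\textstyle\sum_{j=0}^i\delta_{a-b,2j-i}[S^j\fs:\mC].
\end{align*}
\end{theorem}
\begin{proof}
Let $\fk$ be $\fg$ or $\fg_{\le0}:=\fg_{-1}\oplus\fg_0$. Among finite-dimensional $\fk$-modules which are semisimple over $\fg_0$, extensions are given by relative cohomology, see \cite[\S2]{BKN}. If $\fk_\ob N=0$, this says that $\Ext^i(M,N)\cong\Hom_{\fg_0}(H_i,N)$, where $H_\bullet$ is the homology of the complex
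$$S^\bullet(\fk_\ob)\otimes M,\qquad Y_1\cdots Y_i\otimes m\mapsto\sum_jY_1\cdots\widehat{Y_j}\cdots Y_i\otimes Y_jm.$$
For $\fk=\fg$ and $M=L(a\delta)$ the differential vanishes, and $H_i$ is the sum over $j\le i$ of $S^j\fs$ placed in degree $a+i-2j$. This gives the fourth formula.

For $V=L^0(\mu+b\delta)$, the module $L(\mu+b\delta)=V[\xi]$ is coinduced from $\fg_{\le0}$: a $\fg_{\le0}$-morphism $\varphi:M\to V$ corresponds to the $\fg$-morphism $m\mapsto\varphi(m)+\xi\varphi(\partial m)$. By Shapiro's lemma we may therefore take $\fk=\fg_{\le0}$ and $N=V$. For $M=L(a\delta)$, $H_i$ is $S^i\fs$ in degree $a-i$. For $M=L^0(\la+a\delta)[\xi]$, the complex is the direct sum of the two-term complexes $D^i_\la$. So $H_i$ consists of $\ker D^i_\la$ in degree $a-i$ and $\coker D^{i+1}_\la$ in degree $a-i-1$. This gives the third and first formulae.

The second formula is dual to the third, since $L(b\delta)^\ast\cong L(-b\delta)$ and the simple module $L(\la+a\delta)^\ast$ has $(L^0_\la)^\ast$ in its top degree $1-a$.
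\end{proof}

The consequences drawn in \cite{CC} rest on the following properties of the cokernels. They are obtained in \cite[Lemma~2.3.1]{CC} by an induction on monomials. It is quicker to transpose.

\begin{lemma}\label{LemSurj}
Let $\la\ne0$.
\begin{enumerate}[label=(\roman*)]
\item If $0$ is not a weight of $L^0_\la$, then every $D^i_\la$ is surjective.
\item The action of $\fs$ on $\coker D^2_\la$ is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $U=(L^0_\la)^\ast$ and let $i\ge1$. We have $D^i_\la(X^i\otimes v)=iX^{i-1}\otimes Xv$, and the powers $X^i$ span $S^i\fs$. So $(\coker D^i_\la)^\ast$ is the module of homogeneous polynomial maps $f:\fs\to U$ of degree $i-1$ with $Xf(X)=0$ for all $X\in\fs$.

In case (i), the polynomial $X\mapsto\det(X|_U)$ is non-zero already on $\hs$. So $f$ vanishes on a dense set, and $f=0$.

In case (ii), $f$ is linear and $Xf(Y)=-Yf(X)$. Suppose $f$ has weight $\gamma\ne0$. For $H\in\hs$ we get $\gamma(H)f(H)=Hf(H)=0$, so $f(\hs)=0$. Then $Hf(Y)=-Yf(H)=0$, so $f$ takes values of weight zero and kills every weight space except $\fs_{-\gamma}$. For $Y\in\fs_{-\gamma}$, the vector $f(Y)$ is killed by $Y$, and by the other weight spaces because $Xf(Y)=-Yf(X)$. It is thus invariant, hence zero. So only the weight zero occurs.
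\end{proof}

Since $D^1_\la$ is onto, part (ii) turns the first formula of Theorem~\ref{ThmExt} for $i=1$ into $\delta_{a-b,1}([\fs\otimes L^0_\la:L^0_\mu]-\delta_{\la,\mu})$, as in \cite[Corollary~4.1.3]{CC}.

\subsection{Koszulity}
The projective cover $P(\kappa)$ of $L(\kappa)$ in $\cF$ is a summand of $U(\fg)\otimes_{U(\fg_0)}L^0(\kappa)$. For a minuscule weight $\nu$, let $\ba^\nu$ be the graded category whose objects are the dominant weights in $\nu+\mZ\Phi(\fs)$, with
$$\ba^\nu(\la,\mu)_i=\Hom_\fg(P(\la),P(\mu+i\delta)).$$
Composition uses the auto-equivalences $-\otimes L(i\delta)$. The graded modules over $\ba^\nu$ describe the summand of $\cF$ with weights in $\nu+\mZ\Phi$. By Theorem~\ref{ThmBlocks}, the summands with $\nu\neq0$ make up all the non-principal blocks.

\begin{corollary}
For $\nu\ne0$, the category $\ba^\nu$ is Koszul in the sense of \cite{MOS}: it is positively graded and its simple modules have linear projective resolutions.
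\end{corollary}
\begin{proof}
For $\la,\mu\in\nu+\mZ\Phi(\fs)$, zero is not a weight of $L^0_\la$. By Theorem~\ref{ThmExt} and Lemma~\ref{LemSurj}(i), $\Ext^i_\cF(L(\la+a\delta),L(\mu+b\delta))$ vanishes unless $a-b=i$. So minimal projective resolutions are linear.

The case $i=1$ shows that the $k$th radical layer of $P(\mu+b\delta)$ only involves modules $L(\la+(b-k)\delta)$. Hence $\ba^\nu$ has no morphisms of negative degree, and only scalar endomorphisms in degree zero. Finally, $\ba^\nu(\la,\mu)\ne0$ forces $L^0_\la$ to occur in $\wedge(\fg_\ob)\otimes L^0_\mu$. So the morphisms from or to a given object form a finite-dimensional space.
\end{proof}

\section{Borel subalgebras}\label{SecBorel}

\subsection{Classification}
As in \cite{PS}, an element $H\in\fh$ with $\mathrm{Re}\,\beta(H)\ne0$ for all $\beta\in\Phi$ defines a Borel subalgebra, spanned by $\fh$ and the root spaces with $\mathrm{Re}\,\beta(H)>0$. Put $\fb_\oa=\bs\oplus\mC\xi\partial$. For the Killing form, $N\mapsto N^\perp$ is a bijection from the $\bs$-submodules of $\ns$ to the $\bs$-submodules of $\fs$ containing $\bs$. The following is \cite[Theorem~2.2.2]{CC}.

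\begin{theorem}\label{ThmBorel}
The subalgebras
$$\fb_\oa\oplus N\xi\oplus\mC\partial\qquad\text{and}\qquad\fb_\oa\oplus N^\perp\xi,$$
for $N$ a $\bs$-submodule of $\ns$, form a set of representatives for the Borel subalgebras of $\fg$ modulo inner automorphisms of $\fg_0$. Their number is $\frac{2}{|W|}\prod_i(\mathsf h+e_i+1)$, where $W$ is the Weyl group, $\mathsf h$ the Coxeter number and the $e_i$ are the exponents of $\fs$.
\end{theorem}

The main point is the following result of Shi \cite[Theorem~1.4]{Sh}; see \cite{Pa,DS} for other accounts. We deduce it from Gordan's theorem of the alternative: for a finite set of rational vectors, either some linear form is positive on all of them, or some non-trivial combination with coefficients in $\mN$ is zero.

\begin{lemma}\label{LemShi}
Let $I$ be the set of roots of a $\bs$-submodule of $\ns$. There is $x\in\hs$ with $\alpha(x)>1$ for $\alpha\in I$ and $0<\beta(x)<1$ for $\beta\in\Phi^+(\fs)\setminus I$.
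\end{lemma}
\begin{proof}
We need a linear form which is positive on $\delta$, on the simple roots, and on all $\alpha-\delta$ and $\delta-\beta$ with $\alpha,\beta$ as in the statement. If there is none, Gordan's theorem gives an equality
$$\alpha_1+\cdots+\alpha_m+\gamma_1+\cdots+\gamma_p=\beta_1+\cdots+\beta_n\ne0,\qquad m\ge n,$$
with $\alpha_i\in I$, $\beta_j\in\Phi^+(\fs)\setminus I$ and $\gamma_k$ simple. Take one of minimal height. The inner product of the two sides is positive, so some $\beta_j$ has positive inner product with some $\alpha_i$ or $\gamma_k$.

In the first case $\alpha_i-\beta_j$ is a root. It is positive, as otherwise $\beta_j\in I$. Subtract $\beta_j$ from both sides and expand $\alpha_i-\beta_j$ in simple roots. In the second case $\beta_j-\gamma_k$ is zero or a positive root outside $I$. Subtract $\gamma_k$ from both sides; the left side still contains $\alpha_1$. Either way we get an equality of the same form and smaller height, a contradiction.
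\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmBorel}]
After conjugating, taking the real part and rescaling, we have $H=x\mp\xi\partial$ with $x\in\hs$ and $0<\alpha(x)\ne1$ for all $\alpha\in\Phi^+(\fs)$. Conversely, each such $H$ defines a Borel subalgebra. For the two signs these are the two displayed subalgebras, with $N=\bigoplus_{\alpha(x)>1}\fs_\alpha$. By Lemma~\ref{LemShi}, every $N$ occurs. An inner automorphism taking one subalgebra in the list to another normalises $\bs$. So it lies in the corresponding Borel subgroup, which preserves each of them. Finally, the number of submodules $N$ is $\frac{1}{|W|}\prod_i(\mathsf h+e_i+1)$ by \cite[Theorem~1]{CP}.
\end{proof}

\begin{remark}
For $E_6$ and $E_8$ the formula gives $1666$ and $50160$. These values should replace the corresponding entries of the table in the arXiv version of \cite{CC}.
\end{remark}

\end{document}
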